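\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\DeclareMathOperator{\dist}{dist}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}
\def\I{{\mathrm{i}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Critical points and zeros of the Bergman kernel]{Critical points of Green's function and zeros of the Bergman kernel in arbitrary connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a point $a$ of a plane domain is a critical point of the Green's function for at most one position of the pole. In finite connectivity $g+1$, the Bergman kernel $K(\cdot,a)$ has exactly $g-1$ zeros if $a$ belongs to the closure of the set of critical points, and exactly $g$ zeros otherwise. For $g=1$ this is the dichotomy of Gustafsson and Sebbar. In infinite connectivity, removable polar sets being disregarded, $K(\cdot,a)$ has infinitely many zeros for all $a$ outside a polar set, and any compact polar set can consist of exceptional points. Hence the Bergman kernel of a plane domain is zero-free if and only if the domain is conformally a disk less a relatively closed polar set. This solves a problem of Boas.
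\end{abstract}

\subjclass{30C40, 30C85, 31A15, 32A25}

\keywords{Critical point, Green's function, Bergman kernel, Schiffer kernel, Lu Qi-Keng problem, nodal domain, polar set}

\maketitle

\tableofcontents

\section{Introduction}

This paper starts from a theorem of B.~Gustafsson and A.~Sebbar on the annulus. Let $\Omega$ be a plane domain with $g+1$ nondegenerate boundary components, and let $\cC$ be the set swept out by the critical points of the Green's function $G(\cdot,\zeta)$ as the pole $\zeta$ runs through $\Omega$. A.~Solynin \cite{Solynin} and Gustafsson and Sebbar \cite{GS} proved that $\cC$ is relatively compact in $\Omega$. In \cite{GS} the limiting positions of the critical points, as $\zeta\to\partial\Omega$, are identified with the zeros of the Bergman kernel $K(\cdot,\zeta)$ for $\zeta\in\partial\Omega$; this was extended to varying domains in \cite{BHV}. For $g=1$ much more is obtained, by means of elliptic functions \cite[Corollary~6.2]{GS}: the domain is the disjoint union of $\cC$, the set of zeros of the Bergman kernel, and two separating curves. Higher connectivity is left open there.

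We shall determine what happens in every plane domain. First, a point $a$ is critical for at most one pole (Theorem~\ref{thm:unique}). Secondly, for finite $g$,
$$
\#\{z\in\Omega: K(z,a)=0\}=
\begin{cases}
g-1 & \text{if } a\in\overline{\cC},\\
g & \text{if } a\notin\overline{\cC},
\end{cases}
$$
zeros being counted with multiplicity (Theorem~\ref{thm:finite}). The same theorem counts the zeros of the Schiffer kernel $L(\cdot,a)$. The two kernels have $2g$ zeros together, but how these are shared between them was not clear, see \cite[Remark~9.2]{GS}. Earlier information concerns points $a$ close to the boundary; see N.~Suita and A.~Yamada \cite{SY} and S.~Bell \cite{Bell}.

For $g=\infty$ the formula predicts infinitely many zeros. This cannot be seen by exhausting the domain, since zeros may escape to the boundary, and in fact the prediction can fail for some $a$. We prove that it holds for all $a$ outside a polar set (Theorem~\ref{thm:infinite}). No regularity of the boundary is assumed, except that removable polar sets are first filled in. Polar sets are the right exceptional sets: for each compact polar set $P$ there is an infinitely connected domain, with no removable boundary points, in which $K(\cdot,a)$ is zero-free for every $a\in P$ (Proposition~\ref{prop:example}).

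A consequence is the solution of Lu Qi-Keng's problem in the plane. M.~Skwarczy\'nski \cite{Skw} and P.~Rosenthal \cite{Rosenthal} showed that the Bergman kernel of an annulus has zeros, and Suita and Yamada \cite{SY} treated all finite $g\geq1$. H.~Boas \cite[Problem~1]{Boas} asked for necessary and sufficient conditions in infinite connectivity. The answer (Corollary~\ref{cor:LQK}) is that the kernel is zero-free only for hyperbolic simply connected domains from which a relatively closed polar set has been removed.

Everything rests on one mapping property. The logarithmic derivative of the Green's function with respect to the pole,
$$
\Phi_a(z)=2\frac{\partial}{\partial a}\log G(z,a),
$$
is univalent in $z$, and for finite $g$ it maps $\Omega$ onto the complement of $g+1$ disjoint convex sets. The position of the origin in this picture decides both whether $a$ is a critical point and how many zeros the kernels have.

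Several of the tools are classical. The nodal domain argument is of the kind used by S.~Y.~Cheng \cite{Cheng} for eigenfunctions. Proving univalence by examining all linear combinations of the components goes back to the Rad\'o--Kneser--Choquet theorem; for divergence form equations, and the use of a quasiconformal stream function, see G.~Alessandrini and V.~Nesi \cite{AN}. In infinite connectivity we adapt O.~Frostman's averaging over exceptional values \cite{Frostman}, and we use M.~Tsuji's maximum principle \cite{Tsuji}, for which a short proof is included.

\section{Generalities on the Green's function of a plane domain}

\subsection{Reduced domains}

Let $\Omega\subset\BC$ be a domain whose complement $E=\BP\setminus\Omega$ in the Riemann sphere is not polar. Boundaries are taken in $\BP$. The Green's function is normalized by $G(z,\zeta)=-\log|z-\zeta|+{\rm harmonic}$. We shall use the following facts from potential theory \cite[Chapters 3--5]{Ransford}, where ``quasi-everywhere'' means outside a polar set.

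\begin{itemize}
\item $G(\cdot,\zeta)$ tends to zero precisely at the regular boundary points. The irregular points form a polar set, and each of them is a component of $E$.
\item (Maximum principle.) On a domain with nonpolar boundary, a subharmonic function which is bounded above and has upper limit $\leq0$ quasi-everywhere on the boundary is $\leq0$.
\item Closed polar sets are removable for bounded subharmonic functions.
\item If $v$ is subharmonic near $p$ and $c<v(p)$, then the union of $\{v\leq c\}$ and a closed polar set is thin at $p$. A finite union of such sets misses arbitrarily small circles centered at $p$.
\end{itemize}

We call $\Omega$ \emph{reduced} if every neighborhood of every point of $E$ meets $E$ in a nonpolar set. The regular points are then dense in $\partial\Omega$, since a closed polar set does not separate a disk. In general, the points of $E$ violating the condition form a polar set, and adding them to $\Omega$ gives a reduced domain $\Omega^*$. The Green's function and the Bergman kernel of $\Omega$ are restrictions of those of $\Omega^*$. All our statements are M\"obius invariant, so we may assume $\infty\notin\Omega^*$. For a reduced domain, $g+1\leq\infty$ denotes the number of components of $E$. An isolated component is then a nondegenerate continuum. In particular, if $g<\infty$ the domain is conformally equivalent to one bounded by analytic curves.

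We fix an exhaustion $\Omega_1\Subset\Omega_2\Subset\cdots$ of $\Omega$ by domains bounded by finitely many disjoint analytic Jordan curves. Their Green's functions $G_n$ increase to $G$, and $G-G_n\to0$ locally uniformly in $\Omega\times\Omega$ with all derivatives. ``Near $\partial\Omega$'' means in $N_m=\Omega\setminus\overline{\Omega}_m$ for some $m$.

A \emph{cap} is a Jordan domain $O\subset\BP$ bounded by an analytic curve in $\Omega$. Both $O\cap\Omega$ and $\Omega\setminus\overline O$ are then connected. Two different components of $E$ lie in caps with disjoint closures, namely components of $\BP\setminus\overline\Omega_n$ for any large $n$. The letter $A$ stands for positive constants which may change from line to line.

\subsection{The kernels and the gradient map}

The Bergman and Schiffer kernels are
$$
K(z,\zeta)=-\frac2\pi\frac{\partial^2G}{\partial z\partial\bar\zeta},\qquad
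L(z,\zeta)=-\frac2\pi\frac{\partial^2G}{\partial z\partial\zeta}.
$$
Since $E$ is not polar, $K(z,z)>0$ everywhere, whereas the Bergman space is trivial when $E$ is polar \cite[\S VI]{Carleson}. Thus $K$ never vanishes identically in one of its variables. By the local parametrization of analytic curves, the set $\{K=0\}$ is therefore locally a finite union of branches
\begin{equation}\label{eq:branch}
t\mapsto(z(t),\zeta(t)),\qquad z(t)\text{ and }\overline{\zeta(t)}\text{ holomorphic and nonconstant}.
\end{equation}

For $a\in\Omega$ we define the \emph{dipole} $h_a$ and the \emph{gradient map} $\Phi_a$ by
$$
h_a(z)=2\frac{\partial G(z,a)}{\partial a}=\frac1{z-a}+{\rm harmonic},\qquad
\Phi_a(z)=\frac{h_a(z)}{G(z,a)},\qquad\Phi_a(a)=\infty .
$$
When $a$ is fixed we write $h$, $\Phi$, $G$, $G_n$ for $h_a$, $\Phi_a$, $G(\cdot,a)$, $G_n(\cdot,a)$, and $\partial=\partial/\partial z$. By Harnack's inequality in the variable $a$, the map $\Phi$ is bounded outside any neighborhood of $a$. A conformal change of variable multiplies $h$ and $\Phi$ by a nonzero constant. We have
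\begin{equation}\label{eq:hKL}
\partial h=-\pi L(\cdot,a),\qquad\partial\bar h=-\pi K(\cdot,a),
\end{equation}
and, by the symmetry of the Green's function,
\begin{equation}\label{eq:crit}
a\text{ is a critical point of }G(\cdot,\zeta)\iff\Phi_a(\zeta)=0 .
\end{equation}

\begin{ex}
In the unit disk, $h_0(z)=1/z-\bar z$ and
$$
\Phi_0(e^{-t+\I\theta})=2\,\frac{\sinh t}{t}\,e^{-\I\theta}.
$$
Thus $\Phi_0$ maps the disk bijectively onto $\{|w|>2\}\cup\{\infty\}$.
\end{ex}

\section{Finitely connected domains}

In this section $\Omega$ is bounded, with oriented boundary $\Gamma_0+\dots+\Gamma_g$ consisting of disjoint analytic Jordan curves, and $T$ is the unit tangent vector. Fix $a\in\Omega$. Both $h$ and $G$ vanish on $\partial\Omega$ and continue harmonically across it, and $\nabla G\neq0$ there. Hence $\Phi$ is real analytic on $\overline\Omega\setminus\{a\}$.

\subsection{Nodal lines}

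The preimage under $\Phi$ of a straight line $\Re(\bar\lambda w)=c$, where $|\lambda|=1$, is the zero set of the harmonic function
\begin{equation}\label{eq:u}
u=\Re(\bar\lambda h)-cG=G\phi,\qquad\phi=\Re(\bar\lambda\Phi)-c .
\end{equation}

\begin{lem}\label{lem:nodal}
The function $u$ has no critical zero in $\Omega\setminus\{a\}$. The restriction of $\phi$ to any $\Gamma_j$ has at most two zeros, counted with multiplicity.
\end{lem}

\begin{proof}
As $r\to0$, $ru(a+re^{\I\theta})$ tends to $\Re(\bar\lambda e^{-\I\theta})$, together with its derivative in $\theta$. So on each small circle about $a$ the set $\{u>0\}$ is a single arc, and these arcs all meet one fixed ray. By the maximum principle every component of $\{u>0\}$ accumulates at $a$. Hence $\{u>0\}$ is connected, and so is $\{u<0\}$.

From a critical zero $z_0$ there would issue four arcs on which $u$ has the signs $+,-,+,-$ in cyclic order. Joining the two positive arcs within $\{u>0\}$ gives a Jordan curve through $z_0$ which misses $\{u<0\}$ and separates the two negative arcs. This is impossible.

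Next, $\phi\not\equiv0$ on $\Gamma_j$, since otherwise $u$ would have zero Cauchy data. At a zero of $\phi|_{\Gamma_j}$ of order $m$, the harmonic continuation of $u$ vanishes to order $m+1$. So exactly $m$ nodal arcs enter $\Omega$ there, and $u$ changes sign across each of them. The total number of arcs leaving $\Gamma_j$ is even. If it exceeds two, we find four arcs issuing from $\Gamma_j$ with signs $+,-,+,-$. We get the same contradiction as before, the Jordan curve now being closed through the component of $E$ bounded by $\Gamma_j$.
\end{proof}

\subsection{Univalence of the gradient map}

\begin{thm}\label{thm:map}
There are pairwise disjoint, compact, strictly convex sets $Q_0,\dots,Q_g$ with analytic boundaries such that $\Phi$ maps $\Omega\setminus\{a\}$ diffeomorphically, with positive Jacobian, onto $\BC\setminus\bigcup Q_j$. It maps $\Gamma_j$ diffeomorphically onto $\partial Q_j$, traversed clockwise.
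\end{thm}

\begin{proof}
By Lemma~\ref{lem:nodal}, the parametrized curve $\Phi|_{\Gamma_j}$ meets each line at most twice, with multiplicity. A line through a singular point or a double point and one further point would violate this, so the curve is regular and simple. Each tangent line meets it only at the point of tangency. Hence it bounds a strictly convex compact set $Q_j$. Let $\varepsilon_j=\pm1$ be its orientation, which is also the winding number of its tangent.

If $d\Phi$ were singular at $z_0\in\Omega\setminus\{a\}$, we could choose $\lambda$ and $c$ with $\phi(z_0)=0$ and $d\phi(z_0)=0$, and $z_0$ would be a critical zero of $u$. Thus the Jacobian has constant sign. On a small circle about $a$, $\Phi$ is large and has winding number $-1$. So for $w\notin\bigcup\partial Q_j$ the number of solutions of $\Phi=w$, counted with the sign of the Jacobian, is
\begin{equation}\label{eq:degree}
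1+\sum_{j:\,w\in Q_j}\varepsilon_j .
\end{equation}
Taking $w$ large we see that the Jacobian is positive, that is, $|\partial\Phi|>|\bar\partial\Phi|$.

Along a level line of $G$ close to $\Gamma_j$, the tangent $T\partial\Phi+\bar T\bar\partial\Phi$ of the image curve has winding number $\varepsilon_j$, and hence so has $T\partial\Phi$. The total winding number of $T$ is $1-g$. That of $\partial\Phi$ is $-2$, because $\partial\Phi$ has no zeros and $\partial\Phi\sim-(z-a)^{-2}/G$ at $a$. Thus $\sum\varepsilon_j=-(g+1)$, and every $\varepsilon_j$ is $-1$.

Since \eqref{eq:degree} is nonnegative, the $Q_j$ have disjoint interiors. It vanishes on a dense subset of each $Q_j$, so the open set $\Phi(\Omega\setminus\{a\})$ misses $Q_j$. Outside $\bigcup Q_j$ it equals one.

Finally, suppose that $Q_i$ and $Q_j$ touch at $w$, and take \eqref{eq:u} for their common tangent line. Then $\phi$ has a double zero on each of $\Gamma_i$ and $\Gamma_j$, which gives four disjoint nodal arcs in $\Omega$. Their images are four disjoint intervals of one line, all ending at $w$. This is absurd.
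\end{proof}

\subsection{Critical points and zeros of the kernels}

By Theorem~\ref{thm:map}, $\Omega$ is the disjoint union of the three sets
\begin{align*}
\cC&=\{a:0\in\Phi_a(\Omega)\},\\
\cB&=\{a:0\in\Phi_a(\partial\Omega)\},\\
\cD&=\{a:0\text{ is enclosed by one of the curves }\Phi_a(\Gamma_j)\}.
\end{align*}
By \eqref{eq:crit}, $\cC$ is the set of all critical points of the Green's function. On differentiating $h=\Phi G$ at boundary points we get from \eqref{eq:hKL}
\begin{equation}\label{eq:bdry}
-\pi K(\cdot,a)=\bar\Phi\,\partial G,\qquad-\pi L(\cdot,a)=\Phi\,\partial G\qquad\text{on }\partial\Omega .
\end{equation}
Hence $a\in\cB$ if and only if $K(a,\xi)=0$ for some $\xi\in\partial\Omega$. By \cite[Corollary~3.3]{GS}, this holds if and only if $a$ is a limit of critical points whose poles tend to $\partial\Omega$. Therefore the closure of $\cC$ in $\Omega$ is $\cC\cup\cB$. The set $\cC$ is open by the implicit function theorem, so $\cB$ is its boundary.

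\begin{thm}\label{thm:finite}
The numbers of zeros of the Bergman and Schiffer kernels, counted with multiplicity, are as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & $a\in\cC$ & $a\in\cB=\partial\cC$ & $a\in\cD=\Omega\setminus\overline\cC$\\ \hline
$K(\cdot,a)$ in $\Omega$ & $g-1$ & $g-1$ & $g$\\
$L(\cdot,a)$ in $\Omega$ & $g+1$ & $g$ & $g$\\
either kernel on $\partial\Omega$ & $0$ & $1$ & $0$
\end{tabular}
\end{center}
\end{thm}

\begin{proof}
Since $T\partial G$ is imaginary and nonzero on $\partial\Omega$, the total winding number of $\partial G$ is $g-1$. Let $-2\pi\nu$ be the total variation of $\arg\Phi$ along the part of $\partial\Omega$ where $\Phi\neq0$, taken with sign. By Theorem~\ref{thm:map}, $\nu=0,\frac12,1$ for $a$ in $\cC$, $\cB$, $\cD$ respectively.

By \eqref{eq:bdry} the kernels have boundary zeros only if $a\in\cB$. There is then exactly one, and it is simple, because $\Phi$ is injective and regular on $\partial\Omega$. We apply the argument principle, in which a simple boundary zero counts as one half. It gives $g-1+\nu$ zeros for $K(\cdot,a)$. For $L(\cdot,a)$, which has a double pole, it gives $g+1-\nu$.
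\end{proof}

When $g\geq1$ all three cases occur, because $\cC$ is nonempty and relatively compact in $\Omega$ \cite[Theorem~3.1]{GS}. We thus see exactly how far the dichotomy of \cite{GS} extends.

\begin{cor}
The set of points $a$ for which $K(\cdot,a)$ has a zero in $\Omega$ is $\Omega\setminus\overline\cC$ if $g=1$, and is all of $\Omega$ if $g\geq2$.
\end{cor}

\section{Domains of arbitrary connectivity}

\subsection{Uniqueness of the pole}

We return to a general domain with nonpolar complement.

\begin{thm}\label{thm:unique}
For every $a\in\Omega$ the map $\Phi_a:\Omega\to\BP$ is injective, and it has positive Jacobian in $\Omega\setminus\{a\}$. In particular, $a$ is a critical point of $G(\cdot,\zeta)$ for at most one $\zeta$.
\end{thm}

\begin{proof}
The gradient maps of the $\Omega_n$ converge to $\Phi$, with derivatives, locally uniformly in $\Omega\setminus\{a\}$. If $d\Phi$ were singular at $z_0$, some function \eqref{eq:u} would vanish there to a finite order $m\geq2$. Then
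$$
G\partial\phi=\partial u-\phi\,\partial G=b(z-z_0)^{m-1}+O(|z-z_0|^m),\qquad b\neq0,
$$
and $\partial\phi$ has nonzero winding number on small circles about $z_0$. But by Theorem~\ref{thm:map} it is a uniform limit of zero-free functions near $z_0$, a contradiction. So the Jacobian is positive. A local diffeomorphism which is a locally uniform limit of injective continuous maps is injective, by the stability of the local degree.
\end{proof}

\subsection{The Bergman kernel in the boundary limit}

Fix a closed disk $W\subset\Omega$ and set
$$
B(z)=\max_W|h_z|=\max_{\zeta\in W}\Big|2\frac{\partial G}{\partial z}(z,\zeta)\Big|>0\qquad(z\in\Omega\setminus W).
$$
The next lemma shows that the choice of $W$ is immaterial.

\begin{lem}\label{lem:doubling}
For each compact set $W'\subset\Omega$ there is a constant $A$ such that $\max_{W'}|h_z|\leq AB(z)$ for all $z$ near $\partial\Omega$.
\end{lem}

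\begin{proof}
Choose a domain $V$ and an index $m$ with $W\cup W'\subset V\Subset\Omega_m$. It suffices to prove $\max_{W'}|h_a|\leq A\max_W|h_a|$ for the dipoles of $\Omega_n$, with $a\in\Omega_n\setminus\overline\Omega_m$ and $A$ independent of $n$ and $a$. So we work in $\Omega_n$. Let $o\neq o'$ be points of $W$ and put $M=G/G(o)$. By Harnack's inequality in $\Omega_m$, $A^{-1}\leq M\leq A$ on $V$.

Let $\phi$ be $\Re\Phi$ or $\Im\Phi$, and $u=G\phi$. The form
$$
M^2\,{}^*d\phi=G(o)^{-2}(G\,{}^*du-u\,{}^*dG)
$$
is closed. It vanishes along the boundary curves, and these generate the homology of $\overline\Omega_n\setminus\{a\}$. So it equals $d\psi$ for a single-valued function $\psi$ which is constant on each boundary curve.

The map $f=\phi+\I\psi$ is injective on $\Omega_n\setminus\{a\}$. Indeed, $\psi\circ\Phi^{-1}$ extends continuously to $\BC$ by constants on the $Q_j$. The level sets of $\phi$ correspond to straight lines. Since $\Phi$ and $f$ both have positive Jacobian, $\psi\circ\Phi^{-1}$ is strictly monotone, always in the same direction, on the intervals of such a line which lie outside $\bigcup Q_j$.

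The dilatation of $f$ is $\max(M^2,M^{-2})$, which is uniformly bounded on $V$. The quasiconformal embeddings $F:V\to\BC$ with a given bound on the dilatation and with $F(o)=0$, $|F(o')|=1$ form a compact family \cite[II.5]{LV}, and none of them has constant real part on $W$. Applying this to $(f-f(o))/|f(o')-f(o)|$ gives
$$
\max_{W'}|\phi-\phi(o)|\leq A\max_W|\phi-\phi(o)| .
$$
Hence $\max_{W'}|\Phi|\leq A\max_W|\Phi|$, and the lemma follows because $h=G(o)M\Phi$.
\end{proof}

\begin{lem}\label{lem:normal}
Let $\Omega$ be reduced, with $g\geq1$. Every sequence $z_n\to\partial\Omega$ has a subsequence along which $K(z_n,\cdot)/B(z_n)$ converges locally uniformly in $\Omega$ to an antiholomorphic function which is not identically zero.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:doubling} we may assume that $z_n\to p\in\partial\Omega$ and that $H_n=h_{z_n}/B(z_n)$ converges locally uniformly to a harmonic function $H$ with $\max_W|H|=1$. Since $\bar\partial H_n=-\pi K(z_n,\cdot)/B(z_n)$, we must show that $H$ is not holomorphic.

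Take a cap $O$ which meets $E$ and has $p\notin\overline O$. Let $G=G(\cdot,a)$ for some fixed $a$, and choose $c$ with $cG\geq1$ on $\partial O$. For large $n$, $H_n$ is bounded in $O\cap\Omega$ and tends to zero at the regular points of $\partial\Omega\cap O$. The maximum principle gives $|H_n|\leq AG$, and hence $|H|\leq AG$, in $O\cap\Omega$. If $H$ were holomorphic, another application would give
$$
\log|H|+t(1-cG)\leq\max_{\partial O}\log|H|\quad\text{in }O\cap\Omega
$$
for every $t>0$. Then $H$ would vanish on the open set $O\cap\{cG<1\}$. This set is nonempty because $O$ contains a regular boundary point. So $H\equiv0$, a contradiction.
\end{proof}

\section{Boundary values of quotients of differentials}

On a smooth boundary, two harmonic functions $u$, $v$ with zero boundary values satisfy $\partial u/\partial v=u/v$; this is the content of \eqref{eq:bdry}. We need a substitute for an arbitrary boundary. In this section $\Omega$ is reduced, $a\in\Omega$ is fixed, and $m$ is always so large that $a\in\Omega_m$.

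\subsection{An energy estimate and a maximum principle}

Let $\cV$ be the space of complex-valued functions which are bounded and harmonic near $\partial\Omega$ and tend to zero quasi-everywhere on $\partial\Omega$. It contains $G$, $h$ and $\bar h$.

\begin{lem}\label{lem:energy}
For $u\in\cV$ there are $m$ and $A$ such that $|u|\leq AG$ and $|\partial u|\leq AB$ in $N_m$, and
$$
\int_{N_m}G\,|\nabla(u/G)|^2\,dxdy<\infty .
$$
\end{lem}

\begin{proof}
We may take $u$ real and, after multiplying by a cutoff function, smooth in all of $\Omega$. By the maximum principle $u(z)=\int G(z,\zeta)\,d\mu(\zeta)$, where $\mu=-\Delta u/2\pi$ has compact support. The first two estimates follow from Harnack's inequality and Lemma~\ref{lem:doubling}.

Let $\Omega_m$ contain the support of $\mu$. For $n>m$ put $u_n=\int G_n(\cdot,\zeta)\,d\mu(\zeta)$ and $w_n=u_n^2/G_n$. Then
$$
\Delta w_n=2G_n|\nabla(u_n/G_n)|^2\quad\text{in }\Omega_n\setminus\overline\Omega_m .
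$$
The function $w_n\geq0$ is smooth up to $\partial\Omega_n$ and vanishes there, so its outward normal derivative is $\leq0$. The integral of $\Delta w_n$ is therefore at most $\int_{\partial\Omega_m}|\nabla w_n|\,ds$, which is bounded as $n\to\infty$. Now use Fatou's lemma.
\end{proof}

In place of harmonic measure on the boundary we shall use the infinite measure
$$
d\sigma=\frac{|\nabla G|^2}{G}\,dxdy .
$$

\begin{lem}\label{lem:max}
Let $s$ be subharmonic and bounded above in a neighborhood of $\Omega\setminus\Omega_m$, with $s^+$ continuous, and suppose that $\sigma(N_m\cap\{s>0\})<\infty$. If $s<AG$ on $\partial\Omega_m$, then $s\leq AG$ in $N_m$, with the same $A$.
\end{lem}

\begin{proof}
The function $v=(s-AG)^+$, extended by zero to $\Omega_m$, is bounded, continuous and subharmonic in $\Omega$, and $\int v\,d\sigma<\infty$. Suppose that $v(z_0)>0$. For some $t_0>0$, all large $n$ and all $0<t<t_0$, the domain $\{G_n>t\}$ contains a fixed domain containing $a$ and $z_0$. The Poisson integral of $v$ in $\{G_n>t\}$ is at least $v(z_0)$ at $z_0$. By Harnack's inequality its value at $a$ is bounded below, which means that
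$$
\int_{G_n=t}v\,|\nabla G_n|\,ds\geq c>0 .
$$
For continuous $\chi\geq0$ with compact support in $(0,t_0)$, the coarea formula gives
$$
\int v\,\chi(G_n)|\nabla G_n|^2\,dxdy\geq c\int\chi(t)\,dt .
$$
Extend $G_n$ by zero. Then $\nabla(G-G_n)\to0$ in $L^2(\Omega)$, since the Dirichlet integral of $G_k-G_n$ equals $2\pi(G_k-G_n)(a)$ for $k>n$. So the last inequality holds with $G$ in place of $G_n$. Letting $\chi$ increase to $1/t$ on $(0,t_0)$ we obtain $\int v\,d\sigma=\infty$, a contradiction.
\end{proof}

\subsection{A rule of l'H\^opital type}

Let $O$ be a cap or all of $\BP$. We say that $v\in\cV$ is \emph{dominant in $O$} if, for some $m$, there are constants $A_j$ and harmonic functions $r_j\geq0$ in $O\cap N_m$ such that
\begin{equation}\label{eq:dominant}
B\leq A_je^{r_j}|\partial v|\quad(j=1,2,\dots),\qquad r_j\to0\text{ pointwise}.
\end{equation}
This is a condition of Smirnov type. It excludes zeros of $\partial v$ near the boundary, and also singular inner factors.

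\begin{prop}\label{prop:hopital}
Let $u,v\in\cV$, with $v$ dominant in $O$, and let $X\subset\BC$ be compact with connected complement. Suppose that $u=\rho v$ in $O\cap\Omega$ near $\partial\Omega$, where $\rho$ takes its values in $X$. Then all cluster values of $f=\partial u/\partial v$ at $\partial\Omega\cap O$ belong to $X$.
\end{prop}

\begin{proof}
We work in $O\cap N_m$, with $m$ so large that $\partial O\subset\Omega_m$ and that all hypotheses and estimates hold up to $\partial\Omega_m$. Functions to which Lemma~\ref{lem:max} is applied are set equal to zero outside $O$. We have
$$
(f-\rho)\,\partial v=G\big(\partial(u/G)-\rho\,\partial(v/G)\big).
$$
Lemma~\ref{lem:energy} gives $|\nabla G|+|\partial u|\leq AB$. Together with \eqref{eq:dominant} and the energy estimate this shows that, for each $j$, the function $|f|e^{-r_j}$ is bounded and
\begin{equation}\label{eq:dist}
\int_{O\cap N_m}\dist(f,X)^2e^{-2r_j}\,d\sigma<\infty .
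\end{equation}

We first show that $f$ is bounded. Let $X\subset\{|w|<R\}$ and $s=\log(|f|/2R)-r_j$. Where $s>0$ we have $\dist(f,X)e^{-r_j}\geq R$, so Lemma~\ref{lem:max} applies. It gives $s\leq AG$, with $A$ independent of $j$ because $r_j\geq0$. Now let $j\to\infty$.

Next let $\Pi$ be a polynomial, $S=\Pi\circ f$ and $q>\max_X\Re\Pi$. Where $s=\Re S-q-r_j$ is positive, $r_j$ is bounded and $\dist(f,X)$ is bounded away from zero. So \eqref{eq:dist} and Lemma~\ref{lem:max} give, in the same way,
\begin{equation}\label{eq:ReS}
\Re S\leq q+AG .
\end{equation}
We claim that $\limsup_{z\to p}\Re S\leq q$ for every $p\in\partial\Omega\cap O$. This will finish the proof, since by Runge's theorem any point outside $X$ is separated from $X$ by the real part of a polynomial.

At regular points the claim follows from \eqref{eq:ReS}. At irregular points it is a form of Tsuji's theorem \cite{Tsuji}, which can be seen as follows. Suppose that $q<q_1<q_2<\limsup_{z\to p}\Re S$. Let $P$ be the set of points of $\partial\Omega\cap O$ at which $\limsup\Re S\geq q_1$. It is compact, and polar by \eqref{eq:ReS}. The function equal to $\max(\Re S,q_1)$ in $\Omega$ and to $q_1$ on $E\setminus P$ is bounded and subharmonic near $p$, off $P$. It extends across $P$, with a value $>q_2$ at $p$. By thinness there is a small disk $\Delta$ about $p$ such that $\partial\Delta\subset\Omega$ and $\Re S>q_2$ on $\partial\Delta$.

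At all boundary points of $\Delta\cap\Omega$ outside $P$, the cluster values of $S$ now lie in
$$
Y=\{w:|w|\leq\sup|S|,\ \Re w\notin(q_1,q_2)\}.
$$
This set is polynomially convex. The maximum principle, applied to polynomials in $S$, therefore gives $S(\Delta\cap\Omega)\subset Y$. As $\Delta\cap\Omega$ is connected, $\Re S\geq q_2$ throughout it. But then $\partial\Omega\cap\Delta\subset P$, which is impossible in a reduced domain.
\end{proof}

\section{Infinitely connected domains}

\subsection{Averaging over the exceptional set}

\begin{prop}\label{prop:frostman}
Let $\Omega$ be reduced, with $g\geq1$. Suppose that the set of $a$ for which $K(\cdot,a)$ has only finitely many zeros is not polar. Then $\bar h_a$ is dominant in $\BP$ for some $a$.
\end{prop}

\begin{proof}
The set in question is the union of the sets
$$
\{\zeta\in\overline\Omega_m:K(\cdot,\zeta)\text{ has no zeros in }N_m\},
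$$
which are compact by Hurwitz' theorem. One of them, say $P$, is not polar. By Lusin's theorem and the continuity principle, $P$ carries a probability measure $\mu$ with finite continuous logarithmic potential. Dini's theorem then gives
\begin{equation}\label{eq:dini}
\sup_{w\in\BC}\int\Big(\log\frac1{|\zeta-w|}-t\Big)^+d\mu(\zeta)\to0\qquad(t\to\infty).
\end{equation}

After increasing $m$, there are $A$ and $d$ with the following property. For each $z\in N_m$ there are at most $d$ points $w_i$ such that
$$
A^{-1}\prod_i\min(1,|\zeta-w_i|)\leq\frac{|K(z,\zeta)|}{B(z)}\leq A\qquad(\zeta\in P).
$$
Indeed, such bounds hold along any convergent subsequence as in Lemma~\ref{lem:normal}, as one sees by dividing out the zeros in a neighborhood of $P$. Hence there can be no sequence $z_n\to\partial\Omega$ such that they fail at $z_n$ with $A=d=n$.

With this $A$, put $\ell_\zeta(z)=\log\big(AB(z)/|K(z,\zeta)|\big)\geq0$. By \eqref{eq:dini}, the numbers
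$$
\delta_j=\sup_{z\in N_m}\int(\ell_\zeta(z)-j)^+\,d\mu(\zeta)\qquad(j=0,1,\dots)
$$
are finite and tend to zero. The function $p_\zeta=\ell_\zeta-\int\ell_\eta\,d\mu(\eta)$ is harmonic in $N_m$, since $B$ cancels, and $\ell_\zeta-\delta_0\leq p_\zeta\leq\ell_\zeta$.

Let $r_{j,\zeta}\leq\infty$ be the least harmonic majorant of $(p_\zeta-j)^+$ in $N_m$. It is the increasing limit of the Poisson integrals of $(p_\zeta-j)^+$ over an exhaustion of $N_m$. By Fubini's theorem, $\int r_{j,\zeta}(z)\,d\mu(\zeta)\leq\delta_j$ for every $z$. Hence, for $\mu$-almost every $\zeta$, the $r_{j,\zeta}$ are finite and decrease to zero at one chosen point in each component of $N_m$, and then everywhere by Harnack's inequality. For such a $\zeta=a$ we have $\ell_a\leq r_{j,a}+j+\delta_0$. In view of \eqref{eq:hKL}, this is \eqref{eq:dominant} for $v=\bar h_a$.
\end{proof}

\subsection{Zeros of the Bergman kernel}

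Fix $a\in\Omega$. For a cap $O$ with $a\notin\overline O$, let $\widehat O\subset\BC$ be the closed Jordan region bounded by $\Phi(\partial O)$. By Theorem~\ref{thm:unique}, $\Phi$ maps the connected set $\Omega\setminus\overline O$, which contains $a$, into the exterior of $\widehat O$. Being a local homeomorphism along $\partial O$, it maps $O\cap\Omega$ into the interior. It follows that caps with disjoint closures have disjoint regions $\widehat O$. We call $O$ \emph{free} if $0\notin\widehat O$.

\begin{lem}\label{lem:free}
Let $\Omega$ be reduced and let $\bar h$ be dominant in $\BP$. Then a free cap contains only finitely many components of $E$.
\end{lem}

\begin{proof}
Let $O$ be free. We have $G=\bar h/\bar\Phi$, and $X=\{1/\bar w:w\in\widehat O\}$ is a closed Jordan region not containing zero. By Proposition~\ref{prop:hopital}, $\partial G/\partial\bar h$ is bounded away from zero near $\partial\Omega\cap O$. So $G$ is dominant in $O$. We replace $O$ by any one of the finitely many components of $\BP\setminus\overline\Omega_n$ contained in it, for large $n$, and may then assume that $\partial G\neq0$ on $\overline O\cap\Omega$.

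Let $\cW$ be the real vector space spanned by the harmonic measures, in $D=O\cap\Omega$, of the relatively open and closed subsets of $E\cap O$. Each nonempty such subset contains regular boundary points, so disjoint subsets have linearly independent harmonic measures. It therefore suffices to show that $\dim\cW<\infty$.

For $u\in\cW$, the function $f=\partial u/\partial G$ is holomorphic on $D\cup\partial O$. Near $\partial\Omega\cap O$, $u$ differs by a locally constant function from a real element of $\cV$, whose quotient by $G$ is bounded by Lemma~\ref{lem:energy}. Proposition~\ref{prop:hopital}, with $X$ a real interval, shows that
\begin{equation}\label{eq:Imf}
\Im f\to0\quad\text{at }\partial\Omega\cap O .
\end{equation}

Let $T$ be the unit tangent of $\partial O$. By analyticity we can fix a nonreal number $\tau$ such that $\tau T\partial G$ is imaginary at only finitely many points of $\partial O$, say at $k$ points. Since $u=0$ on $\partial O$, the function $fT\partial G=T\partial u$ is imaginary there. So at most $k$ points of $\partial O$ are mapped by $f$ to the ray $\{t\tau:t>0\}$. Hence the curve $f(\partial O)$ winds at most $k$ times about any point $w$ of the ray not lying on it.

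Apply the argument principle to $f-w$ in $D\cap\Omega_n$. For large $n$ the curves in $\partial\Omega_n$ contribute nothing, by \eqref{eq:Imf}. Thus $f$ takes the value $w$ at most $k$ times in $D$. As $w$ can be arbitrarily small, $f$ cannot vanish to order $k+1$ at a given point of $D$ unless $f\equiv0$, in which case $u=0$. Since $k$ does not depend on $u$, we conclude that $\dim\cW\leq2(k+1)$.
\end{proof}

\begin{thm}\label{thm:infinite}
Let $\Omega$ be a reduced domain of infinite connectivity. Then $K(\cdot,a)$ has infinitely many zeros for every $a\in\Omega$ outside a polar set.
\end{thm}

\begin{proof}
Suppose not. By Proposition~\ref{prop:frostman} we can fix $a$ such that $\bar h$ is dominant in $\BP$. In particular $\partial\bar h$ has finitely many zeros. We reach a contradiction in three steps.

\emph{Step 1: the dipole vanishes on the whole boundary.} By Lemma~\ref{lem:free} and the compactness of $E$, some component $e$ of $E$ lies in no free cap. Of two caps with disjoint closures not containing $a$, at least one is free. So every other component lies in a free cap. It is therefore isolated, and hence a nondegenerate continuum. We call these countably many components \emph{holes}.

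We claim that $h\to0$ at every point of $\partial\Omega$. This is clear unless $e$ is a single irregular point $p$. In that case, for large $A$, the functions $G$, $AG+\Re h$ and $AG+\Im h$ are nonnegative near $\partial\Omega$. Extended by zero on $E\setminus\{p\}$, they become subharmonic near $p$, and $G(p)>0$. By upper semicontinuity and thinness there are disks $\Delta_n$ shrinking to $p$, on whose boundaries the three functions tend uniformly to their values at $p$. For large $n$ these circles lie in $\Omega$, and on them $h$ tends uniformly to a constant $c$. If $c\neq0$, then $\Phi(\partial\Delta_n)$ does not wind about the origin and $\Delta_n$ is free, contrary to the choice of $e$. So $c=0$, and the maximum principle in $\Delta_n\cap\Omega$ proves the claim.

\emph{Step 2: a real part of the dipole with finitely many critical points.} The function
$$
\Theta=\frac{\partial h}{\partial\bar h}=\frac{L(\cdot,a)}{K(\cdot,a)}
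$$
is meromorphic and nonconstant, with finitely many poles, say $k$ with multiplicity. Proposition~\ref{prop:hopital}, with $X$ the closed unit disk, gives $\limsup|\Theta|\leq1$ at $\partial\Omega$. So $\Theta$ takes each value of modulus greater than one exactly $k$ times. Being an open map, it takes each unimodular value at most $k$ times.

Near a hole we use as coordinate the Riemann map of its complement, so that the hole is bounded by a circle $\Gamma$. Then $G$ and $h$ continue across $\Gamma$, and $\Phi$ is real analytic on $\Gamma$. Since the hole lies in a free cap, $\Phi$ is nonzero and has a single-valued argument on $\Gamma$. As in \eqref{eq:bdry}, $\Theta$ is holomorphic across $\Gamma$ and equals $\Phi/\bar\Phi$ on it. By Sard's theorem there is a unimodular $\lambda$ such that the line $\Re(\bar\lambda w)=0$ is transversal to all the curves $\Phi|_\Gamma$. Put $u=\Re(\bar\lambda h)$. Then
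$$
2\,\partial u=\bar\lambda\,(\Theta+\lambda^2)\,\partial\bar h ,
$$
so $u$ has only finitely many critical points in $\Omega\setminus\{a\}$.

Suppose that $\Phi(\Gamma)$ meets the line. Then $\arg\Phi$, being single-valued, passes through the corresponding value at least once in each direction. At both points $\Theta=-\lambda^2$ and $\Theta'\neq0$, and at one of them $\Theta$ maps the side of $\Gamma$ belonging to $\Omega$ to the outside of the unit circle. So, for small $\delta>0$, the equation $\Theta=-(1+\delta)\lambda^2$ has a solution in $\Omega$ close to that point. It follows that this happens for at most $k$ holes. For every other hole $u/G\neq0$ on $\Gamma$. Changing the sign of $\lambda$ if necessary, we obtain infinitely many holes each of which has a collar where $u>0$.

\emph{Step 3: counting the critical points.} Take any number $n$ of these holes, with disjoint collars, and in each collar a Jordan curve surrounding the hole. Let $t>0$ be a regular value of $u$, so small that $D=\{u>t\}$ contains these curves. By Step~1, $\overline D$ is compact in $\Omega$. In a suitable conformal coordinate $\xi$ at $a$ we have $u=\Re(1/\xi)$, so near $a$ the set $D$ coincides with a disk in $\xi$ having $a$ on its boundary. By the maximum principle each component of $D$ accumulates at $a$. Thus $D$ is a domain bounded by $n'$ disjoint analytic curves. Here $n'\geq n$, because the chosen holes lie in different components of the complement of $D$.

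The differential $\partial u\,dz$ is imaginary along $\partial D$. It therefore extends to the Schottky double of $D$, which has genus $n'-1$. Its only pole is the double pole at $a$, so it has $2n'-2$ zeros. None of them lies on $\partial D$, and by symmetry half of them lie in $D$. So $u$ has at least $n-1$ critical points. Since $n$ is arbitrary, this contradicts Step~2.
\end{proof}

\subsection{The problem of Lu Qi-Keng}

\begin{cor}\label{cor:LQK}
The Bergman kernel of a domain $\Omega\subset\BC$ has no zeros in $\Omega\times\Omega$ if and only if $\Omega$ is conformally equivalent to the unit disk less a relatively closed polar set (possibly empty).
\end{cor}

\begin{proof}
The condition is sufficient, since the kernel of the disk is zero-free and relatively closed polar sets are removable. Conversely, let $K$ be zero-free. Then the complement of $\Omega$ is not polar. Suppose that $\Omega^*$ is not simply connected. Its kernel then has a zero, by Theorem~\ref{thm:finite} and the fact that $\cD\neq\emptyset$ if $g<\infty$, and by Theorem~\ref{thm:infinite} if $g=\infty$. On a branch \eqref{eq:branch} through this zero, the parameters $t$ for which $z(t)$ or $\zeta(t)$ lies in $\Omega^*\setminus\Omega$ form a polar set. Any other $t$ gives a zero in $\Omega\times\Omega$. So $\Omega^*$ is simply connected, and its Riemann map takes $\Omega$ to a domain of the stated form.
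\end{proof}

\subsection{Examples of exceptional sets}

We finish by showing that Theorem~\ref{thm:infinite} cannot be improved by requiring the exceptional set to be empty, countable, or small in any other sense which excludes some compact polar set. The idea is to place new holes next to the zeros repeatedly, so that in the limit all zeros end up on the boundary.

\begin{prop}\label{prop:example}
For every nonempty compact polar set $P\subset\BC$ there is a bounded reduced domain $\Omega\supset P$ of infinite connectivity such that $K(z,a)\neq0$ for all $z\in\Omega$, $a\in P$.
\end{prop}

\begin{proof}
Let $D_0\supset P$ be a disk, with boundary $\Gamma_0$, and let $U_0$ be a disk with $\overline U_0\subset D_0\setminus P$. We construct circular domains $D_n\supset P$ with outer boundary $\Gamma_0$ and Bergman kernels $K_n$, and nonempty open sets $U_n$ with $\overline U_n\subset D_n\setminus P$, such that for all $a\in P$:
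\begin{enumerate}
\item[(i)] the curve $\Phi_a(\Gamma_0)$, computed in $D_n$, encloses the origin;
\item[(ii)] $K_n(\cdot,a)$ has no zeros in $\overline D_n\setminus U_n$.
\end{enumerate}
Both conditions hold for $n=0$. Given $D_n$ and $U_n$, choose a finite $2^{-n}$-dense subset of $U_n$. Obtain $D_{n+1}$ by removing disjoint closed disks in $U_n$ centered at these points. As the radii tend to zero, the Green's function of $D_{n+1}$ tends to that of $D_n$ with all derivatives, away from the centers and, by reflection, up to $\partial D_n$. For small radii, therefore, (i) holds for $D_{n+1}$, and the compact set
$$
Z_{n+1}=\{z\in\overline D_{n+1}:K_{n+1}(z,a)=0\text{ for some }a\in P\}
$$
lies in $U_n$. By (i) and Theorem~\ref{thm:finite} it is nonempty and does not meet $\partial D_{n+1}$. By \eqref{eq:branch} it is polar, since images and preimages of polar sets under nonconstant holomorphic maps are polar. Let $U_{n+1}$ be a neighborhood of $Z_{n+1}$ whose closure lies in $U_n\cap D_{n+1}$ and has logarithmic capacity less than $2^{-n}$. This completes the induction.

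The compact set $Z=\bigcap\overline U_n$ is polar. It is the set of accumulation points of the sequence of removed disks, and it is disjoint from these disks. Hence $\Omega=\bigcap D_n\setminus Z$ is a reduced domain of infinite connectivity containing $P$. The Green's functions of the $D_n$ decrease to a function which has the right singularity, is bounded near $\partial\Omega$ and vanishes on $\partial\Omega\setminus Z$. This is the Green's function of $\Omega$, and so $K_n\to K$ locally uniformly. Each compact subset of $\Omega$ misses $U_n$ for large $n$. By (ii) and Hurwitz' theorem, $K(\cdot,a)$ is zero-free for $a\in P$.
\end{proof}

\section{Glossary of notations}

\begin{itemize}
\item $\BP$, the Riemann sphere; $E=\BP\setminus\Omega$; $g+1$, the number of components of $E$.
\item $\Omega^*$, the reduced domain obtained by filling in the polar part of $E$.
\item $\Omega_n$, an exhaustion of $\Omega$; $N_m=\Omega\setminus\overline\Omega_m$.
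\item $G$, $K$, $L$, the Green's function and the Bergman and Schiffer kernels.
\item $h_a=2\,\partial G(\cdot,a)/\partial a$, the dipole; $\Phi_a=h_a/G(\cdot,a)$, the gradient map.
\item $Q_j$, the convex set bounded by $\Phi(\Gamma_j)$; $\widehat O$, the region bounded by $\Phi(\partial O)$.
\item $\cC$, $\cB$, $\cD$, the set of critical points, its boundary and its exterior in $\Omega$.
\item $B(z)$, the maximum of $|h_z|$ on a fixed disk.
\item $\cV$, the bounded harmonic functions near $\partial\Omega$ with boundary values zero quasi-everywhere.
\item $d\sigma=G^{-1}|\nabla G|^2\,dxdy$; ${}^*$, the Hodge star.
\end{itemize}

\end{document}
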